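\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The singular set of an optimal partition via entropy]{On the singular set of an optimal partition: \\ a short proof via entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

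\begin{abstract}
We give a short proof of Alper's theorem that the singular set of an optimal partition for the first Dirichlet eigenvalue has locally finite upper $(n-2)$-dimensional Minkowski content and is countably $(n-2)$-rectifiable.
Both conclusions come from one inequality for the entropy of a measure along the heat flow, which replaces the discrete Reifenberg theorem, the inductive coverings and the Azzam--Tolsa criterion.
The argument also covers partitions of Riemannian manifolds and harmonic maps into homogeneous trees.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Optimal partitions}
Let $\Omega\subset\R^n$, $n\ge 2$, be a bounded domain. The problem is to choose pairwise disjoint open sets $\Omega_1,\dots,\Omega_N\subset\Omega$ that minimize the sum of first Dirichlet eigenvalues
\begin{equation}\label{Partition}
\lambda_1(\Omega_1)+\dots+\lambda_1(\Omega_N).
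\end{equation}
Optimal partitions exist by the work of Conti, Terracini and Verzini \cite{CTV05,CTV05F} and of Caffarelli and Lin \cite{CL07}. Their $L^2$-normalized eigenfunctions, extended by zero, form a map $u=(u_1,\dots,u_N)$ into the tree
\[
\Sigma_N=\{Y\in\R^N : Y_k\ge 0,\ Y_kY_l=0 \text{ for } k\neq l\},
\]
and this map solves
\begin{equation}\label{Problem}
\min\Big\{\int_\Omega|\nabla v|^2 \ :\ v\in H^1_0(\Omega,\Sigma_N),\ \int_\Omega v_k^2=1 \text{ for } k=1,\dots,N\Big\}.
\end{equation}
We write $\lambda_k=\int_\Omega|\nabla u_k|^2$ and $\lambda_M=\max_k\lambda_k$.

\subsection{The free interface}
We start from the following classical description of the interface $u^{-1}\{0\}$. It is the only regularity theorem that we quote.

\begin{theorem}[\cite{CTV05,CTV05F,CL07}, see also {\cite[Sections 2--6]{TT12}}]\label{Background}
A solution $u$ of \eqref{Problem} is locally Lipschitz, and $u^{-1}\{0\}$ has empty interior. At each zero $x$ of $u$ the vanishing order
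\[
\gamma(x)=\lim_{r\downarrow0}\frac{r\int_{B_r(x)}|\nabla u|^2}{\int_{\partial B_r(x)}|u|^2}
\]
exists. There is $\delta=\delta(n)\in(0,1)$ such that either $\gamma(x)\ge1+\delta$ or $\gamma(x)=1$. In the second case $u^{-1}\{0\}$ is, near $x$, a $C^{1,\alpha}$ hypersurface of points of order one that separates exactly two phases.
\end{theorem}

\begin{definition}
Let $\mathcal S(u)$ be the set of zeros of $u$ all of whose neighborhoods meet at least three of the sets $\{u_k>0\}$, and let
\[
\Sing(u)=\{x\in\Omega : u(x)=0,\ \gamma(x)\ge1+\delta\}.
\]
\end{definition}

By Theorem \ref{Background}, $\Sing(u)$ is relatively closed in $\Omega$ and contains $\mathcal S(u)$. We work with $\Sing(u)$, so every conclusion applies to the junction set $\mathcal S(u)$ as well. For finer results near particular junctions, and for a survey, see \cite{OV24,OV25}.

\subsection{Main results}
The three theorems below are due to Alper \cite{Alper}. Only the proofs are new. We denote by $B_\rho(A)$ the open $\rho$-neighborhood of a set $A$.

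\begin{theorem}\label{Main1}
Let $u$ solve \eqref{Problem} and let $K\subset\Omega$ be compact. There are $C,r_0>0$ such that
\begin{equation}\label{Minkowski}
\mathcal L^n\big(B_\rho(\Sing(u)\cap K)\cap B_r(x)\big)\le Cr^{n-2}\rho^2
\qquad\text{for } x\in\R^n,\ 0<\rho\le r\le r_0 .
\end{equation}
The constant $C$ depends only on $n$, $\lambda_M$ and the frequency bound $\cI$ of Section \ref{FrequencySub}.
Consequently $\mathcal L^n(B_\rho(\Sing(u))\cap K)\le C(u,K)\rho^2$ for all small $\rho$, and both the upper $(n-2)$-dimensional Minkowski content and the $\cH^{n-2}$ measure of $\Sing(u)$ are locally finite.
\end{theorem}

\begin{theorem}\label{Main2}
If $u$ solves \eqref{Problem}, then $\cH^{n-2}$-almost all of $\Sing(u)$ lies in a countable union of $(n-2)$-dimensional $C^1$ submanifolds.
\end{theorem}

\begin{theorem}\label{Main3}
Let $\Omega$ be a smooth bounded domain in a smooth Riemannian manifold $(M,g)$. Theorems \ref{Main1} and \ref{Main2} remain true, with constants depending also on $g$, when
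\begin{enumerate}[(A)]
\item $u$ is the map of normalized eigenfunctions of a partition of $\Omega$ that minimizes \eqref{Partition} for the Laplace--Beltrami operator, or
\item $u\colon\Omega\to\Sigma_N$ is not identically zero and minimizes the Dirichlet energy for its boundary values.
\end{enumerate}
\end{theorem}

\subsection{Strategy of the proof}
Every proof of these theorems known to us, including the extension by Dees \cite{Dees} to buildings, follows the scheme of Naber and Valtorta \cite{NV} in the form given by De Lellis, Marchese, Spadaro and Valtorta \cite{DLMSV}. That scheme estimates the spatial oscillation of the frequency, bounds Jones' numbers, and locates approximate spines by compactness. It then runs nested covering arguments based on the discrete Reifenberg theorem, and obtains rectifiability from the theorem of Azzam and Tolsa \cite{AT} or from a rectifiable Reifenberg theorem. The Reifenberg theorems have since been improved and extended \cite{Mis,ENV}, but they still rest on a construction of approximating surfaces, scale by scale.

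We keep one idea from \cite{NV,DLMSV}: a point at which the frequency barely changes must lie close to an $(n-2)$-plane. The rest is replaced by three steps.

First, we prove this flatness separately for each singular point, by a least squares argument in $L^2$. The nondegeneracy it needs comes from a single domain variation, with no compactness.

Second, we put a measure $\sigma$ on the singular set and convolve it with a Gaussian of width $r$. The Hessian of the logarithm of the convolution is $r^{-2}(Q-\Id)$, where $Q$ is a normalized local covariance matrix of $\sigma$. Flatness says that $Q$ is small in two directions. By Bochner's formula, a suitably normalized entropy is then almost nonincreasing in $r$, and the total error is bounded by the total change of the frequency. It follows that a measure of large mass cannot have low density at every point, even if each point may choose its own scale (Proposition \ref{Density}). No smallness is assumed, so no induction on the frequency is needed. Applied to a counting measure, this is Theorem \ref{Main1}.

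Third, we apply the same proposition after stretching the set in two directions. On a purely unrectifiable set, stretching makes the density low at some scale at almost every point. This gives Theorem \ref{Main2}.

The tools have a history. Frequencies defined by solid integrals, variants of Almgren's, were used by Kukavica \cite{Kuk} and Zhu \cite{Zhu}. The derivatives of entropy and Fisher information along the heat flow are classical (see \cite{Vil}), as is the covariance formula above. The combination of the two that we use appears in Hamilton's gradient estimate \cite{Ham}, and is close to the entropy of Perelman and Ni \cite{Ni}. Guionnet and Shlyakhtenko \cite{GSh} related the dimension of a measure to Fisher information and Bochner's inequality. Recently De Philippis, Gennaioli, Pigati and Rindler \cite{DGPR} used entropy along a heat flow to prove scale-invariant bounds for measures that satisfy a first-order PDE. Proposition \ref{Density} is a relative of the mass bounds in \cite{ENV}, under a pointwise flatness hypothesis. We have not seen entropy used before to derive packing bounds or rectifiability from square-summable flatness.

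\subsection{Plan of the article}
Section \ref{Prelim} derives the monotonicity formula, and Section \ref{Distortion} the flatness of the singular set. Sections \ref{Size} and \ref{Rect} make no further use of the equation, and prove Theorems \ref{Main1} and \ref{Main2}. Section \ref{Manifolds} proves Theorem \ref{Main3}.

\section{Preliminaries}\label{Prelim}

\subsection{Variational formulas}
Set
\[
q=\sum_k\lambda_ku_k^2,\qquad F=|\nabla u|^2-q,\qquad T=\sum_k\nabla u_k\otimes\nabla u_k .
\]
Since the components can be rescaled separately, $u$ minimizes $\sum_k\int|\nabla v_k|^2/\int v_k^2$ among maps in $H^1_0(\Omega,\Sigma_N)$ with no trivial component. Differentiating along $(1+t\psi)u$ and $u\circ(\mathrm{id}+t\varphi)$ gives
\begin{equation}\label{Variations}
\int\Big(\psi F+\sum_ku_k\nabla u_k\cdot\nabla\psi\Big)=0,\qquad
\int(2T-F\,\Id):D\varphi=0 .
\end{equation}
By mollification, these identities hold for all Lipschitz functions $\psi$ and vector fields $\varphi$ with compact support in $\Omega$.

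\subsection{The frequency}\label{FrequencySub}
For $\overline B_r(x)\subset\Omega$ let $Z(z)=z-x$ and $\partial_Zu=(Z\cdot\nabla)u$, and define
\begin{gather*}
H(x,r)=\int_{B_r(x)}|u|^2,\qquad D(x,r)=\int_{B_r(x)}u\cdot\partial_Zu,\qquad I(x,r)=\frac{D(x,r)}{H(x,r)},\\
W(x,r)=\frac1{H(x,r)}\int_{B_r(x)}|\partial_Zu-I(x,r)u|^2 .
\end{gather*}
We have $H>0$ by Theorem \ref{Background}, and all four functions are continuous in $(x,r)$. Note that $\int_{B_r(x)}|\partial_Zu|^2=(W+I^2)H$.

Fix a compact set $K\subset\Omega$ and a radius $r_1<\dist(K,\partial\Omega)$ with $\lambda_Mr_1^2\le\delta$. Put
\[
\cI=1+\max_{x\in K}|I(x,r_1)|,\qquad \kappa=n+2\cI .
\]
Until the end of Section \ref{Distortion}, $c$ and $C$ denote positive constants depending only on $n$, $\lambda_M$ and $\cI$.

\begin{lemma}\label{Monotonicity}
Let $x\in\Sing(u)\cap K$ and $0<r\le s\le r_1$. Then
\begin{gather}
1+\frac\delta2\le I(x,r)\le\cI,\qquad \int_0^{r_1}W(x,t)\frac{\mathrm dt}t\le\cI,\label{Dini}\\
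H(x,s)\le(s/r)^\kappa H(x,r),\label{Doubling}\\
r^2\int_{B_r(x)}|\nabla u|^2\le CH(x,r)\qquad\text{if } r\le r_1/2.\label{Caccioppoli}
\end{gather}
\end{lemma}

\begin{proof}
We omit $x$ from the notation, and primes denote derivatives in $r$. Let $\psi=(r^2-|Z|^2)_+$, so that $\nabla\psi=-2Z$ in $B_r$. The divergence theorem and the first identity in \eqref{Variations} give
\begin{equation}\label{HD}
rH'=(n+2I)H,\qquad 2D=\int\psi F,\qquad rD'=r^2\int_{B_r}F,
\end{equation}
where the third formula is the derivative of the second. In $B_r$ we have
\[
D(\psi Z)=\psi\,\Id-2Z\otimes Z,\qquad \dv(\psi Z)=(n+2)\psi-2r^2 .
\]
The second identity in \eqref{Variations} with $\varphi=\psi Z$ therefore reads
\begin{equation}\label{Pohozaev}
\int F\dv(\psi Z)=2\int\psi|\nabla u|^2-4\int_{B_r}|\partial_Zu|^2=4(I-I^2-W)H+2\int\psi q .
\end{equation}
By \eqref{HD} the left side equals $2(n+2)D-2rD'$. Hence $rD'=(nI+2I^2+2W)H-\int\psi q$, and
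\begin{equation}\label{Derivative}
rI'=2W-\frac1H\int\psi q\ge2W-\lambda_Mr^2 .
\end{equation}
Next, \eqref{HD} and Fubini's theorem give
\[
D(r)=\int_0^r\Big(t\int_{B_t}|\nabla u|^2\Big)\dd t+O(r^2)H(r),\qquad H(r)=\int_0^r\Big(\int_{\partial B_t}|u|^2\Big)\dd t .
\]
Thus $I(r)\to\gamma(x)\ge1+\delta$ as $r\downarrow0$. Integrating \eqref{Derivative} now yields \eqref{Dini}, and integrating the first formula in \eqref{HD} yields \eqref{Doubling}. The second formula in \eqref{HD}, at radius $2r$, gives $3r^2\int_{B_r}|\nabla u|^2\le(2\cI+\delta)H(2r)$. Together with \eqref{Doubling}, this is \eqref{Caccioppoli}.
\end{proof}

\section{Distortion bound}\label{Distortion}

\subsection{Two active directions}
Near a singular point, $u$ is never close to a function of one variable. The next lemma says so quantitatively, and also modulo multiples of $u$.

\begin{lemma}\label{TwoDirections}
Let $x\in\Sing(u)\cap K$ and $r\le r_2:=\min\{c,r_1/2\}$. Let $\Pi$ be the orthogonal projection of $L^2(B_r(x),\R^N)$ onto the orthogonal complement of $u$. For every orthonormal basis $e_1,\dots,e_n$ of $\R^n$,
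\begin{equation}\label{Nondegenerate}
r^2\sum_{i=1}^{n-1}\|\Pi\,\partial_{e_i}u\|^2\ge cH(x,r).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Write $|\nabla'u|^2=\sum_{i<n}|\partial_{e_i}u|^2$, and let $\cR=2e_n\otimes e_n-\Id$, a symmetric orthogonal matrix. Entry by entry,
\[
|(2T-F\,\Id)-F\cR|=2\,|T-F\,e_n\otimes e_n|\le C\big(|\nabla u||\nabla'u|+q\big).
\]
Test \eqref{Variations} with $\varphi=\cR(\psi Z)$, where $\psi=(r^2-|Z|^2)_+$. Since $\cR:D\varphi=\dv(\psi Z)$ and $|D\varphi|\le Cr^2$, the Cauchy--Schwarz inequality and \eqref{Caccioppoli} give
\[
\Big|\int F\dv(\psi Z)\Big|\le CH^{1/2}\Big(r^2\int_{B_r}|\nabla'u|^2\Big)^{1/2}+Cr^2H .
\]
On the other hand, by \eqref{Pohozaev} and \eqref{Dini},
\[
-\int F\dv(\psi Z)\ge4I(I-1)H-Cr^2H\ge2\delta H-Cr^2H .
\]
So, if the constant in the definition of $r_2$ is small enough,
\begin{equation}\label{Step1}
r^2\int_{B_r}|\nabla'u|^2\ge c_1H(r)\qquad\text{for all } r\le r_2,
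\end{equation}
with $c_1=c_1(n,\lambda_M,\cI)>0$.

\emph{Step 2.} In $B_r$ write $\partial_{e_i}u=\Pi\,\partial_{e_i}u+a_iu$ with $a_i\in\R$. By \eqref{Caccioppoli}, $\sum_ia_i^2\le Cr^{-2}$. For $\theta\in(0,1)$, inequality \eqref{Step1} at radius $\theta r$ gives
\[
c_1H(\theta r)\le2\theta^2r^2\sum_{i<n}\|\Pi\,\partial_{e_i}u\|^2+C\theta^2H(\theta r).
\]
Fix $\theta$ with $C\theta^2\le c_1/2$, absorb the last term, and use $H(\theta r)\ge\theta^\kappa H(r)$.
\end{proof}

\subsection{Distance to a plane}
The following definition records all that we shall use about the singular set.

\begin{definition}\label{Flat}
Let $0\le m<n$ be an integer, $p\ge0$ and $R>0$. A compact set $E\subset\R^n$ with $\diam E\le R$ is \emph{Dini flat} of dimension $m$ if there is a continuous function $\epsilon\colon E\times(0,R]\to[0,\infty)$ with the following properties.
\begin{enumerate}[(i)]
\item For each $x_0\in E$ and $r\in(0,R]$ there is an affine $m$-plane $V(x_0,r)$ with
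\begin{equation}\label{FlatEq}
\dist\big(x,V(x_0,r)\big)\le r\Big(1+\frac{|x-x_0|}r\Big)^p\epsilon(x,r)\qquad\text{for all }x\in E .
\end{equation}
\item $J:=\sup_{x\in E}\int_0^R\epsilon(x,r)^2\frac{\mathrm dr}r$ is finite, and $\epsilon(x,r)\to0$ as $r\downarrow0$ for each $x\in E$.
\end{enumerate}
\end{definition}

A compact subset of $E$ of diameter at most $R'\le R$ is again Dini flat, with $R'$ in place of $R$.

\begin{proposition}\label{SingFlat}
Let $R=\min\{r_2,r_1/8\}$. Every compact set $E\subset\Sing(u)\cap K$ with $\diam E\le R$ is Dini flat of dimension $n-2$, with $p=(\kappa+1)/2$ and $J\le C$.
\end{proposition}

\begin{proof}
Fix $x_0\in E$ and $r\le R$, and let $\Pi$ be the projection of Lemma \ref{TwoDirections} for the ball $B_r(x_0)$. Define
\[
A\colon\R^n\to L^2(B_r(x_0),\R^N),\quad A\xi=\Pi(\xi\cdot\nabla u),\qquad b=\Pi(z\cdot\nabla u).
\]
Let $e_1,\dots,e_n$ be an orthonormal eigenbasis of $A^*A$, with eigenvalues $\alpha_1\le\dots\le\alpha_n$. By \eqref{Nondegenerate}, $\alpha_{n-1}\ge cr^{-2}H(x_0,r)$. Choose $x_*$ so that $Ax_*$ is the orthogonal projection of $b$ onto the range of $A$, and set $V=x_*+\mathrm{span}\{e_1,\dots,e_{n-2}\}$. For every $x\in\R^n$,
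\begin{equation}\label{Lower}
\|b-Ax\|^2\ge\|A(x-x_*)\|^2\ge cr^{-2}H(x_0,r)\dist(x,V)^2 .
\end{equation}

Now let $x\in E$, $\rho=r+|x-x_0|$ and $s\in[\rho,2\rho]$. Then $B_r(x_0)\subset B_s(x)\subset B_{2s}(x_0)$ and $2s\le r_1$. Since $\Pi u=0$, we have $b-Ax=\Pi\big((z-x)\cdot\nabla u-I(x,s)u\big)$. Hence, by \eqref{Doubling},
\begin{equation}\label{Upper}
\|b-Ax\|^2\le W(x,s)H(x,s)\le(2s/r)^\kappa\,W(x,s)H(x_0,r).
\end{equation}
Comparing \eqref{Lower} with \eqref{Upper}, we find
\[
\dist(x,V)^2\le Cr^2\Big(\frac\rho r\Big)^{\kappa+1}\frac rs\,W(x,s).
\]
Averaging over $s\in[\rho,2\rho]$ with respect to $\mathrm ds/s$ gives \eqref{FlatEq} with
\[
\epsilon(x,r)^2=C\int_r^{r_1}\frac rs\,W(x,s)\frac{\mathrm ds}s .
\]
By Fubini's theorem and \eqref{Dini}, $\int_0^R\epsilon(x,r)^2\frac{\mathrm dr}r\le C\int_0^{r_1}W(x,s)\frac{\mathrm ds}s\le C$. By dominated convergence, $\epsilon(x,r)\to0$ as $r\downarrow0$.
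\end{proof}

\section{Size estimate}\label{Size}

In this section $E$ is any Dini flat set of dimension $m$, and $C$ depends only on $n$ and $p$. All measures are finite nonnegative Borel measures on $E$, and $|\sigma|$ is the total mass of $\sigma$.

\subsection{Entropy}
Let $G_r(y)=(2\pi r^2)^{-n/2}e^{-|y|^2/2r^2}$. For a measure $\sigma$, define its Gaussian density and its entropy at scale $r$ by
\begin{align*}
\theta_\sigma(x,r)&=r^{-m}\int e^{-|x-z|^2/4r^2}\dd\sigma(z),\\
\cE(\sigma,r)&=\int_{\R^n}\Big(f\log(r^{n-m}f)+\frac{r^2}2\frac{|\nabla f|^2}f\Big)\dd y,\qquad f=G_r*\sigma,
\end{align*}
with $\cE(0,r)=0$. If $\sigma\neq0$, then $f$ has Gaussian decay, while $\log f$ and its derivatives grow at most polynomially, locally uniformly in $r$. This justifies the differentiations and integrations by parts below.

\begin{lemma}\label{Entropy}
For nonzero measures $\sigma,\tau$ and $0<r\le R$,
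\begin{align}
r\,\partial_r\cE(\sigma,r)&\le C\int\epsilon(x,r)^2\dd\sigma(x),\label{E1}\\
\cE(\sigma+\tau,r)&\le\cE(\sigma,r)+\int\big(\log\theta_{\sigma+\tau}(x,r)+C\big)\dd\tau(x),\label{E2}\\
\cE(\sigma,R)&\ge|\sigma|\log\big(|\sigma|/R^m\big)-C|\sigma| .\label{E3}
\end{align}
Inequalities \eqref{E1} and \eqref{E2} also hold when $\sigma$ or $\tau$ is zero.
\end{lemma}

\begin{proof}
\emph{Proof of \eqref{E1}.} Put $t=r^2/2$ and $h=\log f$. Then $\partial_tf=\Delta f$ and $\partial_th=\Delta h+|\nabla h|^2$. Bochner's formula gives
\[
(\partial_t-\Delta)(f\log f)=-f|\nabla h|^2,\qquad(\partial_t-\Delta)\big(f|\nabla h|^2\big)=-2f|\nabla^2h|^2 .
\]
We integrate over $\R^n$ and use $r\partial_r=2t\partial_t$. The terms with $f|\nabla h|^2$ cancel, and we are left with
\begin{equation}\label{Bochner}
r\,\partial_r\cE(\sigma,r)=\int f\,\big(n-m-|r^2\nabla^2h|^2\big)\dd y .
\end{equation}

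Fix $y\in\R^n$. Consider the probability measure $\mathrm d\pi(x)=f(y)^{-1}G_r(y-x)\dd\sigma(x)$, with barycenter $\bar x$. Differentiating under the integral sign, we get $r^2\nabla h(y)=\bar x-y$ and
\[
r^2\nabla^2h(y)=Q-\Id,\qquad Q=r^{-2}\int(x-\bar x)\otimes(x-\bar x)\dd\pi(x).
\]
Let $x_0$ be a point of $E$ nearest to $y$, let $V=V(x_0,r)$, and let $e_1,\dots,e_{n-m}$ be orthonormal vectors normal to $V$. The variance of $x\cdot e_i$ is at most its mean square distance from any constant, so $\sum_iQe_i\cdot e_i\le r^{-2}\int\dist(x,V)^2\dd\pi$. Therefore
\[
|Q-\Id|^2\ge\sum_{i=1}^{n-m}(1-Qe_i\cdot e_i)^2\ge n-m-\frac2{r^2}\int\dist(x,V)^2\dd\pi(x).
\]
Since $|x-x_0|\le2|x-y|$ for $x\in E$, it follows from \eqref{FlatEq} that the integrand in \eqref{Bochner} is at most
\[
2\int\Big(1+\frac{2|x-y|}r\Big)^{2p}\epsilon(x,r)^2\,G_r(y-x)\dd\sigma(x).
\]
Integration in $y$ gives \eqref{E1}.

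\emph{Proof of \eqref{E2}.} Let $g=G_r*\tau$. Pointwise,
\begin{gather*}
(f+g)\log(f+g)\le f\log f+g\log(f+g)+g,\\
\frac{|\nabla(f+g)|^2}{f+g}\le\frac{|\nabla f|^2}f+\frac{|\nabla g|^2}g,\qquad
\frac{|\nabla g|^2}g\le\frac{|\nabla G_r|^2}{G_r}*\tau .
\end{gather*}
The first inequality is $\log(1+s)\le s$, and the other two are Cauchy--Schwarz. The terms with $f$ alone are omitted if $\sigma=0$. Since $\int|\nabla G_r|^2/G_r=nr^{-2}$, we obtain
\[
\cE(\sigma+\tau,r)-\cE(\sigma,r)\le\Big(1+\frac n2\Big)|\tau|+\iint G_r(y-x)\log\big(r^{n-m}(f+g)(y)\big)\dd y\dd\tau(x).
\]
By Jensen's inequality and $G_r*G_r=G_{\sqrt2r}$, the inner integral is at most
\[
\log\big(r^{n-m}\,G_{\sqrt2r}*(\sigma+\tau)(x)\big)\le\log\theta_{\sigma+\tau}(x,r).
\]

\emph{Proof of \eqref{E3}.} Take $r=R$, fix $x_0\in E$, and let $f_0=|\sigma|\,G_R(\cdot-x_0)$. As $\int f=\int f_0$, Jensen's inequality gives $\int f\log(f/f_0)\ge0$. Hence
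\[
\cE(\sigma,R)\ge\int f\log(R^{n-m}f_0)=|\sigma|\log\frac{|\sigma|}{(2\pi)^{n/2}R^m}-\frac1{2R^2}\int f\,|y-x_0|^2\dd y .
\]
The last integral is at most $(n+1)R^2|\sigma|$, because $\diam E\le R$.
\end{proof}

\subsection{Points of low density}
Both main theorems follow from the next estimate.

\begin{proposition}\label{Density}
For every measure $\nu$ on $E$ and every $a>0$,
\[
\nu\Big(\Big\{x\in E:\inf_{0<r\le R}\theta_\nu(x,r)<a\Big\}\Big)\le e^{C(1+J)}\,a\,R^m .
\]
\end{proposition}

\begin{proof}
It suffices to bound $\nu(A)$ for a compact subset $A$ of this set with $\nu(A)>0$. The sets $\{\theta_\nu(\cdot,r)<a\}$ are open. So there are radii $s_1<\dots<s_l\le s_{l+1}=R$ and a Borel partition $A=A_1\cup\dots\cup A_l$ with $\theta_\nu(\cdot,s_j)<a$ on $A_j$.

Let $\sigma_0=0$, and let $\sigma_j$ be the restriction of $\nu$ to $A_1\cup\dots\cup A_j$. We add the piece $A_j$ at scale $s_j$ by \eqref{E2}, using $\theta_{\sigma_j}\le\theta_\nu$. We then pass from $s_j$ to $s_{j+1}$ by \eqref{E1}. This gives
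\[
\cE(\sigma_j,s_{j+1})\le\cE(\sigma_{j-1},s_j)+(\log a+C)\,\nu(A_j)+C\int_A\int_{s_j}^{s_{j+1}}\epsilon(x,r)^2\frac{\mathrm dr}r\dd\nu(x).
\]
Summing over $j$ and using \eqref{E3}, we get
\[
\nu(A)\log\frac{\nu(A)}{R^m}-C\nu(A)\le\cE(\sigma_l,R)\le(\log a+C+CJ)\,\nu(A).
\]
Divide by $\nu(A)$ and exponentiate.
\end{proof}

\subsection{Minkowski-type estimate}

\begin{corollary}\label{Covering}
There is $C_0=C_0(n,p,J)$ such that, for $x\in\R^n$ and $0<\rho\le r$, the set $E\cap\overline B_r(x)$ can be covered by at most $C_0(r/\rho)^m$ balls of radius $\rho$. In particular $\cH^m(E\cap\overline B_r(x))\le C_0r^m$, after enlarging $C_0$.
\end{corollary}

\begin{proof}
If $\rho>R$, one ball suffices. Otherwise let $\nu$ be the counting measure of a maximal subset of $E\cap\overline B_r(x)$ whose points are at mutual distance at least $\rho$. By separation, $\theta_\nu(\cdot,\rho)<C(n)\rho^{-m}$ everywhere. Apply Proposition \ref{Density} to $E\cap\overline B_r(x)$, with $\min\{2r,R\}$ in place of $R$. It gives $|\nu|\le C_0(r/\rho)^m$, and by maximality the balls of radius $\rho$ about the chosen points form a cover. Letting $\rho\downarrow0$ bounds the Hausdorff measure.
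\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
Let $r_0=R/4$, with $R$ as in Proposition \ref{SingFlat}. For $r\le r_0$ the set $E=\Sing(u)\cap K\cap\overline B_{2r}(x)$ is Dini flat of dimension $n-2$. By Corollary \ref{Covering}, it is covered by at most $C(n,\lambda_M,\cI)(r/\rho)^{n-2}$ balls of radius $\rho$. The concentric balls of radius $2\rho$ cover the set in \eqref{Minkowski}, which proves that estimate. For the remaining assertions, apply \eqref{Minkowski} and Corollary \ref{Covering} with a compact neighborhood of $K$ in place of $K$, and cover it by finitely many balls of radius $r_0$.
\end{proof}

\section{Rectifiability}\label{Rect}

A set is countably $m$-rectifiable if Lipschitz images of subsets of $\R^m$, countably many in number, cover $\cH^m$-almost all of it. Equivalently, one may use $C^1$ submanifolds \cite[Lemma 11.1]{Simon}. A set is purely unrectifiable if it meets every such image in an $\cH^m$-null set. We need two elementary facts about a Borel set $A$ with $\cH^m(A)<\infty$.
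\begin{enumerate}[(a)]
\item If $A$ is not countably $m$-rectifiable, it contains a purely unrectifiable Borel set of positive measure \cite[Theorem 15.6]{Mattila}.
\item $\limsup_{r\downarrow0}r^{-m}\cH^m(A\cap B_r(x))>0$ at $\cH^m$-almost every $x\in A$ \cite[Theorem 6.2]{Mattila}.
\end{enumerate}

\begin{proposition}\label{FlatRect}
A Dini flat set $E$ of dimension $m$ is countably $m$-rectifiable.
\end{proposition}

\begin{proof}
By Corollary \ref{Covering}, $\cH^m(E)<\infty$. This settles the case $m=0$, so let $m\ge1$ and suppose that the claim fails. By (a), Egorov's theorem and inner regularity, there is a compact, purely unrectifiable set $E_0\subset E$ of positive measure such that
\[
\eta(s):=\sup_{x\in E_0}\Big(\epsilon(x,s)^2+\int_0^s\epsilon(x,r)^2\frac{\mathrm dr}r\Big)\to0\qquad\text{as }s\downarrow0 .
\]
Let $\mu$ be the restriction of $\cH^m$ to $E_0$. By Corollary \ref{Covering},
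\begin{equation}\label{Growth}
\mu(B_r(z))\le C_0r^m\qquad\text{for all }z\in\R^n,\ r>0 .
\end{equation}
Fix $x_0\in E_0$ and $\Lambda\ge1$, and let $s\le R$ be so small that $4^{p+2}\Lambda^2\eta(s)\le1$. We shall prove that
\begin{equation}\label{Goal}
\mu\big(\overline B_{s/4}(x_0)\big)\le Cs^m/\Lambda,
\end{equation}
where from now on constants depend only on $n$, $p$ and $C_0$. Since $\Lambda$ is arbitrary, $\mu$ then has density zero at every point of $E_0$, which contradicts (b).

\emph{Step 1: Stretching.} Let $P$ be the orthogonal projection onto the normal space of $V(x_0,s)$, and put
\[
L=\Id+(\Lambda-1)P,\qquad E_1=E_0\cap\overline B_{s/4}(x_0).
\]
For $x,x'\in E_1$, \eqref{FlatEq} gives $|P(x-x')|\le2^{p+1}s\,\eta(s)^{1/2}\le s/(2\Lambda)$. Hence $\diam LE_1\le s$. Since $|v|\le|Lv|\le\Lambda|v|$ for all $v$, the set $LE_1$ is Dini flat with $R=s$ and the same $p$. The planes are the images under $L$ of the old ones, and the function $\epsilon$ is replaced by $(Lx,r)\mapsto\Lambda\epsilon(x,r)$. In particular $J\le\Lambda^2\eta(s)\le1$ for $LE_1$.

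Let $\nu$ be the image under $L$ of the restriction of $\mu$ to $E_1$. By Proposition \ref{Density}, \eqref{Goal} follows once we show that
\begin{equation}\label{LowDensity}
\liminf_{r\downarrow0}\theta_\nu(Lx,r)\le C/\Lambda\qquad\text{for $\mu$-almost every }x\in E_1 .
\end{equation}

\emph{Step 2: Steep secants.} For $i\in\mathbf N$, consider the points $x\in E_0$ such that $|P(y-x)|\le\frac12|y-x|$ for all $y\in E_0\cap B_{1/i}(x)$. On any set of such points of diameter less than $1/i$, the projection $\Id-P$ onto an $m$-plane has a Lipschitz inverse. As $E_0$ is purely unrectifiable, these points form a $\mu$-null set. So for $\mu$-almost every $x\in E_1$ there are $y_j\in E_0$ with
\[
r_j:=|y_j-x|\to0,\qquad|P(y_j-x)|>r_j/2 .
\]

\emph{Step 3: Low density.} Fix such a point $x$, and let $\mu_j(A)=r_j^{-m}\mu(x+r_jA)$. These measures satisfy \eqref{Growth}. After passing to a subsequence, they converge weakly to a measure $\mu_\infty$ that also satisfies \eqref{Growth}, and $(y_j-x)/r_j$ converges to a unit vector $e$ with $|Pe|\ge1/2$.

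By \eqref{FlatEq}, every $w\in(E_0-x)/r_j$ lies within distance $(1+|w|)^p\eta(r_j)^{1/2}$ of the plane $(V(x,r_j)-x)/r_j$. Along a further subsequence, these planes therefore converge to a linear $m$-plane $V_\infty$ that contains $e$ and the support of $\mu_\infty$. By \eqref{Growth}, $\mu_\infty\le C\cH^m$ on $V_\infty$.

The singular values of $L|_{V_\infty}$ are all at least $1$, and the largest is at least $|Le|\ge\Lambda/2$. So the Jacobian of $L|_{V_\infty}$ is at least $\Lambda/2$. Since \eqref{Growth} controls Gaussian tails uniformly in $j$, we conclude that
\begin{align*}
\limsup_{j\to\infty}\theta_\nu(Lx,r_j)&\le\lim_{j\to\infty}\int e^{-|Lw|^2/4}\dd\mu_j(w)\\
&\le C\int_{V_\infty}e^{-|Lw|^2/4}\dd\cH^m(w)\le\frac C\Lambda .
\end{align*}
This proves \eqref{LowDensity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
By Proposition \ref{SingFlat}, $\Sing(u)$ is a countable union of Dini flat sets of dimension $n-2$. Apply Proposition \ref{FlatRect} to each of them.
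\end{proof}

\section{Manifolds and maps into trees}\label{Manifolds}

As in \cite{Alper}, we take as known the local Lipschitz continuity of $u$ and the other assertions of Theorem \ref{Background} in cases (A) and (B), now with geodesic balls. See \cite[Section 7]{TT12} for the interface theory on manifolds, and \cite{GS92,Sun,CL08} for case (B).

\begin{proof}[Proof of Theorem \ref{Main3}]
The competitors used for \eqref{Variations} are admissible in both cases, with the flow of $\varphi$ in place of $\mathrm{id}+t\varphi$. So \eqref{Variations} holds with Riemannian volume and covariant derivatives, and with $\lambda_k=0$ in case (B).

The conclusions are local, and Sections \ref{Size} and \ref{Rect} concern only subsets of $\R^n$. It is thus enough to prove Proposition \ref{SingFlat} when $K$ lies in a chart in which the Riemannian and Euclidean distances are comparable.

In the definitions of Section \ref{FrequencySub} we use geodesic balls, and we take
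\[
Z=\tfrac12\nabla d_g(x,\cdot)^2,\qquad\psi=(r^2-d_g(x,\cdot)^2)_+ .
\]
If $r_1$ is small, then on $B_r(x)$, uniformly for $x\in K$ and $r\le r_1$,
\[
\nabla\psi=-2Z,\qquad\nabla Z=\Id+O(r^2),\qquad Z(z)=z-x+O(r^2)\ \text{ in the chart}.
\]
The three statements of Sections \ref{Prelim} and \ref{Distortion} are affected as follows.

\emph{Lemma \ref{Monotonicity}.} The last two formulas in \eqref{HD} are unchanged, and the first becomes $rH'=(n+2I+O(r^2))H$. In \eqref{Pohozaev}, and in the evaluation of its left side, the new errors are
\[
O(r^2)\int\psi\,(|\nabla u|^2+q)=O(r^2)(|D|+H).
\]
Hence $rI'=2W+O(r^2)(1+|I|)$. By \eqref{HD}, $I\ge-\lambda_Mr^2/2\ge-1/2$, so for a suitable $C$,
\[
r\,\partial_r\big(e^{Cr^2}(1+I)\big)\ge2W .
\]
For small $r_1$ this gives \eqref{Dini}--\eqref{Caccioppoli}, after enlarging $\cI$ and $\kappa$.

\emph{Lemma \ref{TwoDirections}.} The $e_i$ are now constant vector fields of the chart. In Step 1, make a linear change of coordinates of bounded distortion, after which $g(x)$ is the identity and $e_1,\dots,e_{n-1}$ span $\{z_n=0\}$. This changes $|\nabla'u|$ by a bounded factor. Now $g=\Id+O(r)$ on $B_r(x)$, and the test field satisfies $|\varphi|\le Cr^3$ and $|D\varphi|\le Cr^2$. Exchanging Riemannian and Euclidean quantities in Step 1 therefore costs $O(r^3)\int_{B_r}(|\nabla u|^2+q)=O(r)H$. For small $r$ this is absorbed into $2\delta H$. Step 2 is unchanged.

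\emph{Proposition \ref{SingFlat}.} Define $A$, $b$ and $V$ in the chart as before, so that \eqref{Lower} holds. Decrease $R$, and take $\rho=r+d_g(x,x_0)$. Since $Z=z-x+O(s^2)$ on $B_s(x)$, estimate \eqref{Caccioppoli} gives
\[
\|b-Ax\|^2\le2W(x,s)H(x,s)+Cs^4\int_{B_s(x)}|\nabla u|^2\le C\big(W(x,s)+s^2\big)H(x,s).
\]
The rest of the proof applies with $W(x,s)+s^2$ in place of $W(x,s)$, because this function is still integrable with respect to $\mathrm ds/s$, uniformly in $x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alper} O. Alper, \emph{On the singular set of free interface in an optimal partition problem}, Comm. Pure Appl. Math. \textbf{73} (2020), 855--915; arXiv:1805.03191.

\bibitem{AT} J. Azzam and X. Tolsa, \emph{Characterization of $n$-rectifiability in terms of Jones' square function: Part II}, Geom. Funct. Anal. \textbf{25} (2015), 1371--1412.

\bibitem{CL07} L. A. Caffarelli and F.-H. Lin, \emph{An optimal partition problem for eigenvalues}, J. Sci. Comput. \textbf{31} (2007), 5--18.

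\bibitem{CL08} L. A. Caffarelli and F.-H. Lin, \emph{Singularly perturbed elliptic systems and multi-valued harmonic functions with free boundaries}, J. Amer. Math. Soc. \textbf{21} (2008), 847--862.

\bibitem{CTV05} M. Conti, S. Terracini and G. Verzini, \emph{A variational problem for the spatial segregation of reaction-diffusion systems}, Indiana Univ. Math. J. \textbf{54} (2005), 779--815.

\bibitem{CTV05F} M. Conti, S. Terracini and G. Verzini, \emph{On a class of optimal partition problems related to the Fu\v{c}\'ik spectrum and to the monotonicity formulae}, Calc. Var. Partial Differential Equations \textbf{22} (2005), 45--72.

\bibitem{Dees} B. K. Dees, \emph{Rectifiability of the singular set of harmonic maps into buildings}, J. Geom. Anal. \textbf{32} (2022).

\bibitem{DLMSV} C. De Lellis, A. Marchese, E. Spadaro and D. Valtorta, \emph{Rectifiability and upper Minkowski bounds for singularities of harmonic $Q$-valued maps}, Comment. Math. Helv. \textbf{93} (2018), 737--779.

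\bibitem{DGPR} G. De Philippis, L. Gennaioli, A. Pigati and F. Rindler, \emph{Scale-invariant bounds on thin sets for measures satisfying a first-order PDE and the anisotropic Michael--Simon inequality}, arXiv:2609.34573.

\bibitem{ENV} N. Edelen, A. Naber and D. Valtorta, \emph{Quantitative Reifenberg theorem for measures}, arXiv:1612.08052.

\bibitem{GS92} M. Gromov and R. Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{76} (1992), 165--246.

\bibitem{GSh} A. Guionnet and D. Shlyakhtenko, \emph{On classical analogues of free entropy dimension}, J. Funct. Anal. \textbf{251} (2007), 738--771.

\bibitem{Ham} R. S. Hamilton, \emph{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. \textbf{1} (1993), 113--126.

\bibitem{Kuk} I. Kukavica, \emph{Quantitative, uniqueness, and vortex degree estimates for solutions of the Ginzburg--Landau equation}, Electron. J. Differential Equations (2000), No. 61.

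\bibitem{Mattila} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{Mis} M. Mi\'skiewicz, \emph{Discrete Reifenberg-type theorem}, Ann. Acad. Sci. Fenn. Math. \textbf{43} (2018), 3--19.

\bibitem{NV} A. Naber and D. Valtorta, \emph{Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps}, Ann. of Math. (2) \textbf{185} (2017), 131--227.

\bibitem{Ni} L. Ni, \emph{The entropy formula for linear heat equation}, J. Geom. Anal. \textbf{14} (2004), 87--100.

\bibitem{OV24} R. Ognibene and B. Velichkov, \emph{Structure of the free interfaces near triple junction singularities in harmonic maps and optimal partition problems}, arXiv:2412.00781.

\bibitem{OV25} R. Ognibene and B. Velichkov, \emph{A survey on the optimal partition problem}, La Matematica \textbf{5} (2026); arXiv:2510.08241.

\bibitem{Simon} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{3}, Canberra, 1983.

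\bibitem{Sun} X. Sun, \emph{Regularity of harmonic maps to trees}, Amer. J. Math. \textbf{125} (2003), 737--771.

\bibitem{TT12} H. Tavares and S. Terracini, \emph{Regularity of the nodal set of segregated critical configurations under a weak reflection law}, Calc. Var. Partial Differential Equations \textbf{45} (2012), 273--317.

\bibitem{Vil} C. Villani, \emph{A short proof of the ``concavity of entropy power''}, IEEE Trans. Inform. Theory \textbf{46} (2000), 1695--1696.

\bibitem{Zhu} J. Zhu, \emph{Quantitative uniqueness of elliptic equations}, Amer. J. Math. \textbf{138} (2016), 733--762.

\end{thebibliography}

\end{document}
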